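\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Fractal equilibrium distributions for t-SNE]{Scaling Exponents and Fractal Equilibrium Distributions for t-distributed Stochastic Neighbour Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the scaling exponents of optimal t-SNE embeddings of $n$ independent inputs of intrinsic dimension $d\geq 2$, for every perplexity $2\leq k=o(n)$, constant perplexity included. In units of the distance between embedded neighbours, and up to logarithmic factors, the output has size $(n/k)^{(d+1)/(2d)}$, and typical distances are raised to the power $(d+1)/2$ at every scale. The empirical measures seen from a typical point are tight, and all their limits have mass dimension $2d/(d+1)$, whatever the density of the inputs and the dimension $s\geq2$ of the output.
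\end{abstract}

\maketitle

\section{Introduction}

The t-distributed stochastic neighbour embedding (t-SNE) of van der Maaten and Hinton \cite{vdMH}, which grew out of \cite{HR}, is a standard way to draw a high-dimensional dataset in the plane. To interpret such a drawing, one needs to know what the method does to data with no structure. Auffinger and Fletcher \cite{AF} raised this question and obtained an equilibrium distribution for independent inputs, when the perplexity is proportional to the number $n$ of points. In applications the perplexity is far smaller: a common default is $30$, while $n$ may be in the millions \cite{KB}.

In this regime the optimal output is expected to spread out as $n$ grows, but neither its size nor its shape was known. In this paper we find the exponents that govern both. The optimal picture of pure noise turns out to be a fractal, whose dimension is smaller than $2$ and depends only on the intrinsic dimension of the data.

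Let $d,s\geq2$. Let $M\subseteq\R^m$ be either $\R^d$ itself or a compact smooth submanifold of dimension $d$, possibly with boundary. Throughout, $X_1,\dots,X_n$ are independent with law $\mu_X$, and we assume that
\begin{itemize}
\item $\mu_X$ has a bounded, lower semicontinuous density $f$ with respect to the volume of $M$,
\item the set $\Omega=\{f>0\}\setminus\partial M$ is connected,
\item $\mu_X$ has finite moments of all orders.
\end{itemize}
Examples are Gaussian measures and uniform measures on cubes, spheres and bounded domains.

Given a perplexity $k\geq2$, define for $i\neq j$
\[
p_{j|i}=\frac{\exp(-\norm{X_i-X_j}^2/2\sigma_i^2)}{\sum_{l\neq i}\exp(-\norm{X_i-X_l}^2/2\sigma_i^2)},
\qquad
p_{ij}=\frac{p_{j|i}+p_{i|j}}{2n},
\]
where the bandwidth $\sigma_i$ solves
\begin{equation}\label{eq:perp}
-\sum_{j\neq i}p_{j|i}\log p_{j|i}=\log k.
\end{equation}
For $Y=(Y_1,\dots,Y_n)\in(\R^s)^n$ put
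\[
Z=\sum_{i\neq j}\frac1{1+\norm{Y_i-Y_j}^2},\qquad
q_{ij}=\frac{1}{Z\,(1+\norm{Y_i-Y_j}^2)},\qquad
\calL(Y)=\sum_{i\neq j}p_{ij}\log\frac{p_{ij}}{q_{ij}}.
\]
The aim of t-SNE is to minimize $\calL$. We call $Y$ a \emph{$\delta$-minimizer} if $\calL(Y)\leq\inf\calL+\delta$. Our results apply to exact minimizers, but they do not require the infimum to be attained.

The input and the output each have a natural unit of length, namely
\[
h=\Big(\frac kn\Big)^{1/d}\qquad\text{and}\qquad u=u(Y)=\sqrt{\frac{nk}{Z}}.
\]
A ball of radius $h$ contains of order $k$ inputs. We will see that $u$ is the typical order of $(1+\norm{Y_i-Y_j}^2)^{1/2}$ when $(i,j)$ is drawn from $(p_{ij})$. We write
\[
y_i=\frac{Y_i}{u},\qquad \alpha=\frac{d+1}{2},\qquad \beta=\frac d\alpha=\frac{2d}{d+1}.
\]
Our main theorem describes the output on all scales, from that of neighbours to that of the whole sample.

\begin{thm}\label{thm:main}
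For every $\eta\in(0,1)$ there is a constant $C_*=C_*(\mu_X,s,\eta)\geq3$ with the following property. Let $k\geq2$ and $h\leq1/C_*$. With probability at least $1-\eta$, the statements below hold for every $R_*\in[C_*,1/h]$ and every $R_*^{-2}$-minimizer $Y$.
\begin{enumerate}[\rm (i)]
\item \emph{Distances.} For each $R\in[C_*,R_*]$, all but a fraction $\eta$ of the pairs $i\neq j$ with $\norm{X_i-X_j}\leq Rh$ satisfy
\[
R^\alpha(\log R)^{-1}\leq\norm{y_i-y_j}\leq R^\alpha(\log R)^{C_*}.
\]
If $R_*=1/h$, these bounds hold with $R=1/h$ for all but $\eta n^2$ of the $n^2$ pairs $(i,j)$.
\item \emph{Dimension.} All but $\eta n$ indices $i$ satisfy, simultaneously for all $r\in[C_*,R_*^\alpha]$,
\[
r^\beta(\log r)^{-C_*}\leq\frac1k\,\#\{j:\norm{y_j-y_i}\leq r\}\leq r^\beta(\log r)^{C_*}.
\]
\item \emph{Tearing.} For $C_*\leq r\leq R_*^\alpha(\log R_*)^{-C_*}$,
\[
r^{-1/\alpha}(\log r)^{-C_*}\leq\sum_{i\neq j}p_{ij}\1\{\norm{y_i-y_j}>r\}\leq r^{-1/\alpha}(\log r)^{C_*}.
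\]
\item \emph{Unit of length.} We have $u\geq1/C_*$. If $s=2$ and $k\geq C_*$, then also $u\leq C_*$, and the infimum of $\calL$ is attained.
\end{enumerate}
\end{thm}

For an exact minimizer one takes $R_*=1/h$. A bi-Lipschitz image of the data would have exponent $1$ in (i) and dimension $d$ in (ii). Even when $d=s=2$, so that no reduction of dimension is needed, t-SNE chooses the values $3/2$ and $4/3$ instead. Part (iii) shows how this happens: neighbouring inputs are torn apart at every scale, according to a power law of exponent $2/(d+1)<1$.

At the largest scale we obtain the size of the output. Let $I,J$ be independent uniform indices in $\{1,\dots,n\}$, independent of $(X,Y)$.

\begin{thm}\label{thm:size}
Let $2\leq k=k(n)=o(n)$, and for each $n$ let $Y$ be an $h^2$-minimizer. Then
\[
\log\frac{\norm{Y_I-Y_J}}{u}=\frac{d+1}{2d}\log\frac nk+O_{\prob}\Big(\log\log\frac nk\Big).
\]
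If $s=2$ and $k\to\infty$, then exact minimizers exist with probability tending to one, and the same formula holds with $u$ replaced by $1$.
\end{thm}

Since the output spreads out, we look for an equilibrium distribution by centring at a typical point and giving each point mass $1/k$:
\[
\nu_n=\frac1k\sum_{j=1}^n\delta_{y_j-y_I}.
\]

\begin{thm}\label{thm:limit}
Let $2\leq k=k(n)=o(n)$, and for each $n$ let $Y$ be a $\delta_n$-minimizer, where $\delta_n\to0$. Then the random measures $\nu_n$ are tight for the vague topology on locally finite measures on $\R^s$. Every subsequential limit in law $\nu^*$ satisfies
\[
\lim_{r\to\infty}\frac{\log\nu^*(B(0,r))}{\log r}=\frac{2d}{d+1}\qquad\text{almost surely.}
\]
\end{thm}

Let us place these results in the literature. The first rigorous work on t-SNE concerned well-separated clusters and the early exaggeration phase \cite{LS,AHK,CM}. The gradient flow and the boundedness of its trajectories are studied in \cite{JW,We}, and \cite{JW} contains an existence theorem for minimizers. Embeddings of random graphs and of nearly equidistant inputs are treated in \cite{SZ,BSV,LM}. The equilibrium theorem of \cite{AF} was extended to other kernels by Gu and Auffinger \cite{GA}, still with perplexity proportional to $n$.

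The papers closest to ours treat $k=o(n)$. Murray and Pickarski \cite{MP} showed that minimizers of an averaged version of the loss have no bounded pointwise limit. Calder, Huang, Murray and Pickarski \cite{CHMP} computed the limit of the loss along outputs of the form $Y_i=(s_n/h)T(X_i)$, with $T$ a fixed smooth map. They also showed that cutting the data prevents the limiting energy from having a minimizer when $d>s$. In \cite[Remark 2.28]{CHMP} they ask how fast $s_n$ must grow for rescaled minimizers to have a non-trivial limit. For planar outputs, with the bandwidths \eqref{eq:perp} and $k\to\infty$, Theorem \ref{thm:size} shows that the only possible rate is $s_n=h^{-(d-1)/2+o(1)}$. Haridas and Murray \cite[Section 2.2]{HM} list limits of minimizers at realistic perplexities as an open problem, and Theorem \ref{thm:limit} gives such limits in the local sense.

We do not prove that $\nu^*$ is unique in law, nor that the output converges after being shrunk to unit size. The powers of the logarithms are not optimized. Our theorems apply to an output of gradient descent only if its loss is close to the infimum.

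The value of $\alpha$ has a simple heuristic explanation. Divide the data into blocks of side $Rh$, and suppose that adjacent blocks are embedded at distance $ru$. A fraction $1/R$ of the weight $(p_{ij})$ joins different blocks, so doubling $r$ raises the attractive part of the loss by about $1/R$. It lowers $\log Z$ by about $R^d/r^2$. These effects balance when $r^2=R^{d+1}$. The proof cannot assume that a minimizer is made of blocks. Instead, we cut an arbitrary minimizer along a random grid, fold the pieces by a random $1$-Lipschitz map, and reassemble them in a Cantor-like pattern. Used twice, this comparison bounds first the repulsion and then the attraction at each scale. A Poincar\'e inequality supplies the matching bounds.

Section \ref{sec:p} establishes moment bounds for the weights $p_{ij}$, and Section \ref{sec:poincare} proves the Poincar\'e inequality. These are the only places where the randomness of the sample is used. Section \ref{sec:main} contains the comparison argument and the proof of Theorem \ref{thm:main}. The other two theorems are deduced in Section \ref{sec:cor}, and the folding map is constructed in the Appendix.

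\section{Existence and properties of $\sigma_i$, $p_{ij}$}\label{sec:p}

We first fix notation. Set
\[
L=1/h,\qquad x_i=LX_i,\qquad x_{ij}=\norm{x_i-x_j},
\]
so that $n=kL^d$. From now on $\sigma_i$ is measured in the same units as the $x_i$. We always assume $k\geq2$ and $L\geq3$. For an array $(a_{ij})$ we write
\[
\av{a}=\frac1{nk}\sum_{i\neq j}a_{ij}.
\]
Let $\rho_a=\rho_a(i)$ be the distance from $x_i$ to its $a$-th nearest neighbour, and let
\[
V_i=\sup_{t\geq1}\frac{\#\{j\neq i:x_{ij}\leq t\}}{kt^d},\qquad
\kappa_i=k\max_{j\neq i}p_{j|i},\qquad \theta=\frac1{4d+1}.
\]
The letters $c,C$ denote positive constants that may change from line to line. They may depend on $\mu_X$, $s$ and $\eta$, but never on $n$, $k$, $Y$ or the scales under consideration.

\begin{prop}\label{prop:moments}
For every $\eta\in(0,1)$ there is $A\geq3$ such that, if $L\geq A$, the following holds with probability at least $1-\eta$. The equations \eqref{eq:perp} have unique solutions,
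\begin{equation}\label{eq:moments}
\frac1n\sum_i\norm{X_i}\leq A,\qquad \frac1n\sum_iV_i^2\leq A,\qquad \sum_{i\neq j}p_{ij}x_{ij}\leq A,
\end{equation}
and every symmetric array $a_{ij}\geq0$ satisfies
\begin{equation}\label{eq:holder}
\sum_{i\neq j}p_{ij}a_{ij}^\theta\leq A\av{a}^\theta.
\end{equation}
\end{prop}

The second bound in \eqref{eq:moments} implies
\begin{equation}\label{eq:volume}
\av{\1\{x_{ij}\leq R\}}\leq AR^d\qquad\text{for all }R\geq1.
\end{equation}

We will use two consequences of our assumptions. First, $\mu_X(B(x,t))\leq Ct^d$ for all $x$ and $t$, so that
\begin{equation}\label{eq:mean}
\E\big[\#\{j\neq i:x_{ij}\leq t\}\,\big|\,X_i\big]\leq Ckt^d\qquad\text{for all }t>0.
\end{equation}
Second, for $T\geq1$ and $0<t\leq T$,
\begin{equation}\label{eq:cover}
M\cap B(0,T)\text{ has a partition into at most }C(T/t)^d\text{ cells of diameter at most }t.
\end{equation}

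\subsection{Existence of $\sigma_i$}

As $\sigma_i$ increases from $0$ to $\infty$, the entropy in \eqref{eq:perp} increases continuously from the logarithm of the number of nearest neighbours of $X_i$ to $\log(n-1)$. The increase is strict unless all the distances from $X_i$ are equal. Thus \eqref{eq:perp} has a unique solution whenever $X_i$ has a single nearest neighbour.

If $M=\R^d$, this holds for all $i$ almost surely. If $M$ is compact, it holds for all $i$ with probability at least $1-Cne^{-cn}$. Indeed, there is $t_0>0$ such that spheres of radius at most $t_0$ centred on $M$ are $\mu_X$-null, and $\mu_X(B(x,t_0))$ is bounded below on the support of $\mu_X$. Statements about $p_{j|i}$ are always restricted to the event that the bandwidths exist.

Fix $i$ and put $U_j=(x_{ij}^2-\rho_1^2)/2\sigma_i^2\geq0$. By the definition of $\kappa_i$ and by \eqref{eq:perp},
\begin{equation}\label{eq:U}
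p_{j|i}=\frac{\kappa_i}{k}e^{-U_j},\qquad \sum_{j\neq i}p_{j|i}U_j=\log\kappa_i,\qquad 1\leq\kappa_i\leq k.
\end{equation}
At most $ek/\kappa_i$ indices have $U_j\leq1$. Therefore
\begin{equation}\label{eq:sigma}
\rho_1^2+2\sigma_i^2\leq\rho_a^2\qquad\text{whenever }a\geq3k/\kappa_i.
\end{equation}
We also recall Gibbs' inequality, which here states that for all positive numbers $g_j$,
\begin{equation}\label{eq:gibbs}
\log k\leq\log\sum_{j\neq i}g_j-\sum_{j\neq i}p_{j|i}\log g_j.
\end{equation}

\subsection{Moment bounds}

\begin{lemma}\label{lem:counts}
We have $\prob(V_i>\lambda\mid X_i)\leq Ce^{-ck\lambda}$ for $\lambda\geq C$. Moreover, for $1\leq a\leq n/2$ and $\lambda>0$,
\[
\prob\big(\rho_a>\lambda(a/k)^{1/d}\big)\leq C\lambda^{-7/4}.
\]
\end{lemma}

\begin{proof}
If $V_i>\lambda$, then for some $l\geq0$ more than $2^{-d}\lambda k2^{ld}$ other points lie within distance $2^l$ of $x_i$. A binomial variable exceeds $v$ with probability at most $e^{-v}$ when $v$ is at least $e^2$ times its mean. The first claim follows from \eqref{eq:mean} by summing over $l$.

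For the second claim we may assume $\lambda\geq1$. Put $t=\lambda(a/n)^{1/d}$ and $T=\lambda^{1/8}$. The event in question says that the $a$-th neighbour of $X_i$ is farther than $t$. If $t\leq T$, each cell in \eqref{eq:cover} contains at most $a$ sample points with this property. By exchangeability the probability is at most
\[
C\frac an\Big(\frac Tt\Big)^d+\prob(\norm{X_1}>T)\leq C\lambda^{-7d/8}+CT^{-14}\leq C\lambda^{-7/4}.
\]
If $t>T$, the event forces either $X_i$ or at least $n/2$ other points to lie outside $B(0,T/2)$. This has probability at most $3\,\prob(\norm{X_1}\geq T/2)\leq CT^{-14}$.
\end{proof}

\begin{lemma}\label{lem:kappa}
We have $\E\sum_{j\neq i}p_{j|i}x_{ij}\leq C$ and $\E\kappa_i^{1/(4d)}\leq C$.
\end{lemma}

\begin{proof}
Let $a=\lceil3k\rceil$ and $\bar\rho=\max(1,\rho_a)$. The $a$-th neighbour has weight at most $1/a$, and $2\sigma_i^2\leq\rho_a^2$ by \eqref{eq:sigma}. So if $x_{ij}\geq\bar\rho$, then
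\[
p_{j|i}\leq\frac1a\exp\Big(-\frac{x_{ij}^2-\rho_a^2}{\rho_a^2}\Big)\leq\frac1k e^{-x_{ij}^2/\bar\rho^2}.
\]
For every $t\geq1$ it follows that
\[
\sum_{j\neq i}p_{j|i}x_{ij}\leq t\bar\rho+\frac{e^{-t^2/2}}k\sum_{j\neq i}x_{ij}e^{-x_{ij}^2/2\bar\rho^2}
\leq t\bar\rho+Ce^{-t^2/2}V_i\bar\rho^{\,d+1}.
\]
With $t^2=2\log(2+V_i\bar\rho^{\,d})$, the right side is at most $C(\bar\rho^{\,3/2}+V_i)$. Its expectation is bounded by Lemma \ref{lem:counts}.

Next let $S^2=\sum_{j\neq i}p_{j|i}x_{ij}^2$ and $b>0$. If $S\leq b$, then \eqref{eq:gibbs} with $g_j=e^{-x_{ij}^2/b^2}$ gives $\sum_jg_j\geq k/e$. Since $\E\sum_jg_j\leq Ckb^d$ by \eqref{eq:mean}, we get $\prob(S\leq b)\leq Cb^d$.

Now take $\lambda\in[1,k]$ and $a=\lceil3k/\lambda\rceil\leq4k/\lambda$. If $\lambda\leq\kappa_i\leq2\lambda$, then \eqref{eq:U} and \eqref{eq:sigma} yield
\[
S^2=\rho_1^2+2\sigma_i^2\log\kappa_i\leq(1+\log2\lambda)\rho_a^2.
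\]
Choosing $b=\lambda^{-1/(2d)}$ and using Lemma \ref{lem:counts}, we find
\[
\prob(\lambda\leq\kappa_i\leq2\lambda)\leq\prob(S\leq b)+\prob\Big(\rho_a>\frac{b}{\sqrt{1+\log2\lambda}}\Big)\leq C\lambda^{-1/(2d)}.
\]
A sum over dyadic $\lambda$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
By the two lemmas and Markov's inequality, for $A$ large the bounds \eqref{eq:moments} and $\frac1n\sum_i\kappa_i^{1/(4d)}\leq A$ hold with the required probability. Since $a$ is symmetric and $\theta/(1-\theta)=1/(4d)$, H\"older's inequality gives
\[
\sum_{i\neq j}p_{ij}a_{ij}^\theta=\frac1n\sum_{i\neq j}p_{j|i}a_{ij}^\theta
\leq\frac1n\sum_{i\neq j}p_{j|i}^{1-\theta}\Big(\frac{\kappa_ia_{ij}}k\Big)^\theta
\leq\Big(\frac1n\sum_i\kappa_i^{1/(4d)}\Big)^{1-\theta}\av{a}^\theta.\qedhere
\]
\end{proof}

\section{A Poincar\'e inequality for $p_{ij}$}\label{sec:poincare}

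When $k$ is bounded, a positive fraction of the sample lies in small groups that are only weakly attached to the rest. After discarding them, we can bound differences at distance $R$ in terms of differences between neighbours.

\begin{prop}\label{prop:poincare}
For every $\eta\in(0,1)$ there is $C_1$ such that, if $L\geq C_1$, the following holds with probability at least $1-\eta$. There is a set $G$ of at least $(1-\eta)n$ indices, with $\norm{X_i}\leq C_1$ for $i\in G$, such that for every pseudometric $\Delta\leq1$ on $\{1,\dots,n\}$ and every $R\geq3$,
\[
\av{\Delta_{ij}\1\{i,j\in G,\ x_{ij}\leq R\}}\leq C_1R^d\Big(R(\log R)^{C_1}\sum_{i\neq j}p_{ij}\Delta_{ij}+R^{-1/4}\Big).
\]
\end{prop}

The proof combines the method of paths \cite{DS} with a block construction of the kind used in supercritical percolation \cite{AP}. Throughout this section, $L$ is taken large after all other constants have been chosen.

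\subsection{Regular points and open sites}

One chart will suffice. Give the connected manifold $\Omega$ a complete Riemannian metric. The cut locus of a point is closed and null, and its complement is diffeomorphic to an open star-shaped set \cite[Chapter 10]{Lee}, hence to $\R^d$. So there is a smooth embedding $\Psi:\R^d\to\Omega$ with
\[
\mu_X\big(\Psi([-1,1]^d)\big)\geq1-\eta^2/8.
\]
On $[-2,2]^d$ it is bi-Lipschitz as a map into $\R^m$, and $f$ is bounded below near $\Psi([-2,2]^d)$.

Let $\Lambda(W)=n\mu_X(hW)$ be the expected number of points $x_i$ in a set $W$. Because $M$ is smooth, for $x\in L\Psi([-2,2]^d)$ and $t,b\geq0$ with $t+b\leq cL$ we have
\begin{equation}\label{eq:shell}
\Lambda(B(x,t))\geq ckt^d,\qquad \Lambda\{x':t\leq\norm{x'-x}\leq t+b\}\leq Ck(t+b)^{d-1}b.
\end{equation}

Let $K\geq1$ and $b\in(0,1)$ be parameters. A \emph{site} is a point $z\in\Z^d$ with $\norm z_\infty\leq3L/(2K)$. It is \emph{inner} if $\norm z_\infty\leq5L/(4K)$. To a site we attach the block
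\[
Q_z=L\Psi\Big(\frac KL\big(z+[0,1)^d\big)\Big),\qquad N_z=\#\{i:x_i\in Q_z\}.
\]
The inner blocks cover $L\Psi([-1,1]^d)$, and $ckK^d\leq\Lambda(Q_z)\leq CkK^d$.

Writing $t_j=x_{ij}^2-\rho_1(i)^2$, we call the point $x_i$ \emph{regular} if
\begin{equation}\label{eq:regular}
\rho_1(i)\leq K,\qquad \#\{j\neq i:t_j\leq b^2\}\leq\frac k2,\qquad \#\{j\neq i:t_j\leq b^2/2\}\geq b^{d+1}k.
\end{equation}
A site is \emph{closed} if its block contains fewer than $k$ regular points. All other points of $\Z^d$ are \emph{open}. Distances in $\Z^d$ are measured in the sup norm, and two points at distance $1$ are called $*$-adjacent. A \emph{closed cluster} is a $*$-connected component of the set of closed sites. Paths use nearest neighbour steps unless we say otherwise.

\begin{lemma}\label{lem:peierls}
For every $\zeta\in(0,1/2)$ one can choose $K$ and $b$ so that, for all large $L$, all $z\in\Z^d$ and all integers $l\geq0$,
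\[
\prob(z\text{ lies in a closed cluster of diameter at least }l)\leq\zeta^{l+1}.
\]
\end{lemma}

\begin{proof}
In this proof $c,C$ do not depend on $K,b$. We first replace the sample by a Poisson process of intensity $\Lambda$. Add a point $x\in Q_z$ and consider the three conditions \eqref{eq:regular} at $x$.

By \eqref{eq:shell}, the first fails with probability at most $e^{-cK^d}$. Given $\rho_1=t\leq K$, the second can fail only if the shell with radii $t$ and $t+b$ contains at least $\max(1,k/2-1)\geq k/4$ points besides the nearest one. By \eqref{eq:shell} and Markov's inequality, this has probability at most $CK^{d-1}b$. The third condition is met by the nearest neighbour alone if $b^{d+1}k\leq1$. Otherwise, for small $b$, the number of points in $B(x,b/2)$ has mean at least $ckb^d\geq\max(2b^{d+1}k,c/b)$. By Chebyshev's inequality the condition then fails with probability at most $Cb$.

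By the Mecke formula, the expected number of irregular points in $Q_z$ is therefore at most $(e^{-cK^d}+CK^{d-1}b)\Lambda(Q_z)$. Take $K$ so large that $\Lambda(Q_z)\geq4k$. The block of a closed site has fewer than $\Lambda(Q_z)/2$ points, or more than $\Lambda(Q_z)/4$ irregular points. Hence a site is closed with probability at most
\[
\pi_0=CK^{-d}+4e^{-cK^d}+CK^{d-1}b,
\]
which can be made as small as we like by choosing $K$ and then $b$.

The state of $z$ depends only on the points in the $2K$-neighbourhood $Q_z^+$ of $Q_z$, and $Q_z^+\cap Q_{z'}^+=\emptyset$ when $\norm{z-z'}_\infty\geq C$. So $l+1$ given sites are all closed with probability at most $\pi_0^{(l+1)/C}$.

We now return to the sample, which is the Poisson process conditioned to have $n$ points. Clusters have diameter at most $3L$, so we may assume $l\leq3L$. The union $W$ of $l+1$ sets $Q_z^+$ then has $\Lambda(W)\leq CkK^dL\leq n/2$, because $d\geq2$. The Poisson number of points outside $W$ is independent of the points in $W$, and takes any given value with probability at most $C/\sqrt n$. The total number equals $n$ with probability at least $c/\sqrt n$. Conditioning therefore multiplies the probability of an event determined by the points in $W$ by at most $C$.

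Finally, if $z$ lies in a closed cluster of diameter at least $l$, there is a self-avoiding $*$-path of $l+1$ closed sites starting at $z$. This has probability at most $C3^{dl}\pi_0^{(l+1)/C}$, which is at most $\zeta^{l+1}$ for small $\pi_0$.
\end{proof}

We fix $\zeta=\eta^4/256$ and the corresponding $K,b$. From here on constants may depend on them.

\subsection{Lower bound on $p_{ij}$}

\begin{lemma}\label{lem:weights}
Let $\ell\geq2$. Suppose that $x_i$ is regular, that $V_i\leq\ell$, and that $x_i$ and $x_j$, $j\neq i$, lie in blocks of equal or adjacent sites. Then $p_{ij}\geq\ell^{-C}/(nk)$.
\end{lemma}

\begin{proof}
Put $\gamma=1/2\sigma_i^2$, so that $U_j=\gamma t_j$. By \eqref{eq:U}, $p_{ij}\geq e^{-C\gamma}/(2nk)$. It thus suffices to show $\gamma\leq C\log\ell$, and we may assume $\gamma\geq1$. The third condition in \eqref{eq:regular} gives
\[
Z_i:=\sum_{j\neq i}e^{-U_j}\geq b^{d+1}ke^{-\gamma b^2/2}.
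\]
The first condition and the bound $V_i\leq\ell$ give
\[
\Sigma:=\sum_{j:\,t_j>b^2}(1+U_j)e^{-U_j}\leq8e^{-3\gamma b^2/4}\sum_{j\neq i}e^{-t_j/8}\leq Ck\ell e^{-3\gamma b^2/4}.
\]
Apply \eqref{eq:gibbs} with $g_j=1$ if $t_j\leq b^2$ and $g_j=e^{-U_j}$ otherwise. By the second condition in \eqref{eq:regular}, $\log k\leq\log(k/2+\Sigma)+\Sigma/Z_i$. Hence
\[
\log2\leq\frac{2\Sigma}k+\frac\Sigma{Z_i}\leq C\ell e^{-\gamma b^2/4},
\]
which is the required bound on $\gamma$.
\end{proof}

\subsection{Open paths}

For a finite $*$-connected set $\calC\subset\Z^d$, let $\partial\calC$ be the set of points outside $\calC$ that are $*$-adjacent to $\calC$ and can be joined to infinity by a path avoiding $\calC$. A theorem of Kesten \cite{Ke} (see \cite{Ti} for a short proof) states that $\partial\calC$ is connected by nearest neighbour steps. If $\calC$ is a closed cluster, all points of $\partial\calC$ are open.

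Call $z$ \emph{free} if it is open and, for each closed cluster $\calC$, some path from $z$ to infinity avoids $\calC$. If $z$ is not free, one closed cluster meets both rays $\{z+le_1:l\geq0\}$ and $\{z-le_1:l\geq0\}$. Then some $z+le_1$ lies in a closed cluster of diameter at least $l$. By Lemma \ref{lem:peierls},
\begin{equation}\label{eq:free}
\prob(z\text{ is not free})\leq2\zeta.
\end{equation}

\begin{lemma}\label{lem:detour}
Let $\pi$ be a path between two free sites $z,z'$, and let $\ell\geq1$ be an integer. If every closed cluster meeting $\pi$ has diameter less than $\ell$, then $z$ and $z'$ are joined by an open path within distance $\ell$ of $\pi$.
\end{lemma}

\begin{proof}
Follow $\pi$ until it is about to enter a closed cluster $\calC$. The current point is joined to $z$ by an open path and $z$ is free, so this point lies in $\partial\calC$. The point of $\pi$ just after its last visit to $\calC$ is joined to $z'$ by a path avoiding $\calC$, so it also lies in $\partial\calC$. Join these two points inside $\partial\calC$, continue along $\pi$, and repeat.
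\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poincare}]
Let $G$ be the set of $i$ such that $x_i$ lies in the block of a free inner site. Since $\E N_z^2\leq2\Lambda(Q_z)^2$, the Cauchy--Schwarz inequality and \eqref{eq:free} give
\[
\E[n-\#G]\leq\eta^2n/8+2\sqrt\zeta\,n=\eta^2n/4.
\]
Thus $\#G\geq(1-\eta)n$ with probability at least $1-\eta/4$. For $i\in G$ we have $\norm{X_i}\leq C$. It is therefore enough to prove the inequality for dyadic $R$ with $4\leq R\leq CL$.

Fix such an $R$ and put $\ell=\lceil C'\log R\rceil$, with $C'$ a large constant. Call a site \emph{spoiled} if it lies in a closed cluster of diameter at least $\ell$, or if its block contains a point with $V_i>\ell$. By Lemmas \ref{lem:counts} and \ref{lem:peierls}, this has probability at most $\zeta^\ell+Cke^{-ck\ell}\leq CR^{-3}$.

If $x_i\in Q_z$, $x_j\in Q_{z'}$ and $x_{ij}\leq R$, then $\norm{z-z'}_\infty\leq CR$. For each pair of inner sites within this distance, let $\pi(z,z')$ be the path that changes the coordinates of $z$ into those of $z'$ in order. Let the \emph{tube} $T(z,z')$ be its $\ell$-neighbourhood in $\Z^d$. For large $L$ a tube consists of sites, and it has at most $CR\ell^d$ of them. By translation invariance, each site lies in at most $CR^{d+1}\ell^d$ tubes.

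Call $(z,z')$ \emph{exceptional} if its tube contains a spoiled site. This has probability at most $C/R$. Since $\E N_z^4\leq Ck^4$, the Cauchy--Schwarz inequality gives
\[
\E\sum_{(z,z')\text{ exceptional}}N_zN_{z'}\leq CL^dR^dk^2R^{-1/2}=CnkR^{d-1/2}.
\]
By Markov's inequality and a union bound, with probability at least $1-\eta/2$ this sum is at most $CnkR^{d-1/4}$ for all our dyadic $R$. As $\Delta\leq1$, the exceptional pairs are covered by the last term in the proposition.

Now let $(z,z')$ be a non-exceptional pair of free inner sites. For a site $v$, let $J_v$ be the set of indices of regular points in $Q_v$, and put
\[
e(v)=\sum_{i:\,x_i\in Q_v}\sum_{j\neq i}p_{ij}\Delta_{ij}.
\]
If $v,v'\in T(z,z')$ are equal or adjacent, Lemma \ref{lem:weights} and the symmetry of $p_{ij}$ give
\begin{equation}\label{eq:step}
\sum_{i:\,x_i\in Q_v}\sum_{j\in J_{v'}}\Delta_{ij}\leq nk\ell^Ce(v).
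\end{equation}
By Lemma \ref{lem:detour}, the tube contains a self-avoiding open path $z=z_0,z_1,\dots,z_l=z'$. Choose $i_t\in J_{z_t}$ uniformly and independently. For $x_i\in Q_z$ and $x_j\in Q_{z'}$,
\[
\Delta_{ij}\leq\Delta_{ii_0}+\sum_{t<l}\Delta_{i_ti_{t+1}}+\Delta_{i_lj}.
\]
Average over the $i_t$ and sum over $i,j$. We have $\#J_{z_t}\geq k$, and $N_z,N_{z'}\leq Ck\ell$ because $z,z'$ are not spoiled. So \eqref{eq:step} yields
\[
\sum_{i:\,x_i\in Q_z}\ \sum_{j:\,x_j\in Q_{z'}}\Delta_{ij}\leq nk\ell^C\sum_{v\in T(z,z')}e(v).
\]
Summed over $(z,z')$, this is at most $nkR^{d+1}\ell^C\sum_{i\neq j}p_{ij}\Delta_{ij}$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $\eta$, and let $A$ be given by Proposition \ref{prop:moments} with $\eta/2$ in place of $\eta$. On the event of that proposition, at least $n/2$ inputs have norm at most $2A$. By \eqref{eq:cover} and the Cauchy--Schwarz inequality, for $R\leq L$ at least $cn^2(R/L)^d-n$ pairs $i\neq j$ have $x_{ij}\leq R$. Thus there is $c_0>0$ with
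\begin{equation}\label{eq:manypairs}
\av{\1\{x_{ij}\leq R\}}\geq c_0R^d\qquad\text{for }C\leq R\leq L.
\end{equation}
Choose $\eta'\leq\eta/4$ with $2\sqrt{A\eta'}\leq\eta c_0/4$, and let $G$ and $C_1$ be given by Proposition \ref{prop:poincare} with $\eta'$ in place of $\eta$. By \eqref{eq:moments}, for $R\geq1$,
\begin{equation}\label{eq:outsideG}
\av{\1\{x_{ij}\leq R,\ \{i,j\}\not\subseteq G\}}\leq\frac{2R^d}n\sum_{i\notin G}V_i\leq\frac{\eta c_0}4R^d.
\end{equation}
For the rest of this section we fix a sample for which both propositions hold. Such samples have probability at least $1-\eta$.

Let $Y$ be an $R_*^{-2}$-minimizer, where $R_*\leq L$ exceeds a large constant. Put
\[
y_{ij}=\norm{y_i-y_j},\qquad \varepsilon=u^{-2},\qquad w_{ij}=\frac1{\varepsilon+y_{ij}^2}=nk\,q_{ij},
\]
and note that $\av w=1$. We will estimate the two tails
\[
F(R)=\av{w_{ij}\1\{x_{ij}>R\}},\qquad P(r)=\sum_{i\neq j}p_{ij}\1\{y_{ij}>r\}.
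\]

\begin{prop}\label{prop:tails}
We have $\varepsilon\leq C$, and
\begin{align}
F(R)&\leq CR^{-1}\log R&&\text{for }2\leq R\leq R_*^2,\label{eq:F}\\
P(r)&\leq Cr^{-1/\alpha}(\log r)^2&&\text{for }2\leq r\leq R_*^{2\alpha}.\label{eq:P}
\end{align}
\end{prop}

\subsection{Cutting, folding and reassembling}

Given $\varepsilon'>0$ and $y_1',\dots,y_n'\in\R^s$, let $w'_{ij}=(\varepsilon'+\norm{y_i'-y_j'}^2)^{-1}$. The output $Y'=y'/\sqrt{\varepsilon'}$ has weights $q'_{ij}$ proportional to $w'_{ij}$, so
\[
\calL(Y')-\calL(Y)=\sum_{i\neq j}p_{ij}\log\frac{w_{ij}}{w'_{ij}}+\log\av{w'}.
\]
We linearize the last term, a familiar step for neighbour embeddings (compare \cite{YPK}). Since $\log\av{w'}\leq\av{w'}-1=\av{w'-w}$, we obtain
\begin{equation}\label{eq:compare}
\sum_{i\neq j}p_{ij}\log\frac{w_{ij}}{w'_{ij}}+\av{w'-w}\geq-R_*^{-2}.
\end{equation}

The next lemma, proved in the Appendix, shortens all long distances without lengthening any distance, and creates little new repulsion.

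\begin{lemma}\label{lem:fold}
For every $D>0$ there is a random $1$-Lipschitz map $\Phi:\R^s\to\R^s$, with image of diameter at most $D$, such that for all $y,\tilde y\in\R^s$ and $\varepsilon>0$,
\[
\E\frac1{\varepsilon+\norm{\Phi(y)-\Phi(\tilde y)}^2}\leq w+C\log\Big(2+\frac{D^2}\varepsilon\Big)\Big(\frac{\sqrt w}D+\frac1{D^2}\Big),
\qquad w=\frac1{\varepsilon+\norm{y-\tilde y}^2}.
\]
The constant $C$ depends only on $s$.
\end{lemma}

\begin{lemma}\label{lem:surgery}
If $2\leq R\leq R_*^2$ and $D\geq R^\alpha$, then
\[
F(R)+\1\{\varepsilon\leq D^2\}P(3D)\leq C\log D\,\Big(\frac1R+\frac1D\av{\sqrt{w_{ij}}\,\1\{x_{ij}\leq R\}}\Big).
\]
\end{lemma}

\begin{proof}
We construct a random competitor and take expectations in \eqref{eq:compare}. The sample and $Y$ remain fixed.

\emph{The competitor.} We use a randomly shifted dyadic partition, as in \cite{Ar}. Cubes of level $l$ in $\R^m$ have diameter $2^lR$. Choose $l_*\geq1$ so that the points $x_i$ lie in some cube $x_0+[0,S]^m$, where $S$ is the side length at level $l_*-1$. Let $\omega$ be uniform on $[0,S)^m$. Take $x_0-\omega+[0,2S)^m$ as the cube of level $l_*$, and subdivide it dyadically down to level $0$.

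Say that $(i,j)$ is \emph{split at level $l$} if $l\geq0$ is the largest level at which $x_i$ and $x_j$ lie in different cubes. This implies $x_{ij}\leq2^{l+1}R$, and
\begin{equation}\label{eq:split}
\prob\big((i,j)\text{ is split at level }l\big)\leq\frac{Cx_{ij}}{2^lR}.
\end{equation}
A pair that is not split has $x_{ij}\leq R$.

Number the children of each cube from $0$ to $2^m-1$, and let $a_l(i)$ be the number of the level $l$ cube containing $x_i$. Let $B=2^{m+1}$, let $e_1$ be a unit vector in $\R^s$, and let $\Phi$ be given by Lemma \ref{lem:fold}, independently of $\omega$. Define
\[
y_i'=\Phi(y_i)+4D\sum_{0\leq l<l_*}a_l(i)B^l\,e_1,\qquad \varepsilon'=\varepsilon+\tau,\qquad \tau=D^{-1/\theta}.
\]
Since $(2^m-1)/(B-1)<1/2$, we have
\begin{align}
\norm{y_i'-y_j'}&\leq\min(y_{ij},D)&&\text{if $(i,j)$ is not split},\label{eq:near}\\
DB^l\leq\norm{y_i'-y_j'}&\leq3DB^{l+1}&&\text{if $(i,j)$ is split at level $l$}.\label{eq:far}
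\end{align}

\emph{Repulsion.} By \eqref{eq:volume} and \eqref{eq:far}, the split pairs contribute to $\av{w'}$ at most
\[
\sum_{l\geq0}\frac{A(2^{l+1}R)^d}{D^2B^{2l}}\leq\frac{CR^d}{D^2}\leq\frac CR.
\]
They contribute at least $F(R)$ to $\av w$. For the other pairs we condition on $\omega$ and apply Lemma \ref{lem:fold} with $\varepsilon'$. As $\varepsilon'\geq\max(\varepsilon,\tau)$, the conditional mean of $w'_{ij}-w_{ij}$ is at most $C\log D\,(\sqrt{w_{ij}}/D+D^{-2})$. Using \eqref{eq:volume} and $R^d/D^2\leq1/R$ again, we get
\begin{equation}\label{eq:rep}
\E\av{w'-w}\leq-F(R)+C\log D\,\Big(\frac1R+\frac1D\av{\sqrt{w_{ij}}\,\1\{x_{ij}\leq R\}}\Big).
\end{equation}

\emph{Attraction.} If $(i,j)$ is not split, then $w_{ij}/w'_{ij}\leq1+\tau w_{ij}$ by \eqref{eq:near}. If in addition $\varepsilon\leq D^2$ and $y_{ij}>3D$, then
\[
\frac{w_{ij}}{w'_{ij}}\leq\frac{\varepsilon+\tau+D^2}{9D^2}\leq\frac13.
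\]
If $(i,j)$ is split at level $l$, then by \eqref{eq:far},
\[
\frac{w_{ij}}{w'_{ij}}\leq1+\tau w_{ij}+9D^2B^{2l+2}w_{ij}\leq(1+\tau w_{ij})\Big(1+\frac{9D^2B^{2l+2}}\tau\Big).
\]
In all cases,
\begin{multline*}
\log\frac{w_{ij}}{w'_{ij}}\leq\log(1+\tau w_{ij})-\1\{\varepsilon\leq D^2,\ y_{ij}>3D\}\\
+C\sum_{l\geq0}(l+\log D)\1\{(i,j)\text{ is split at level }l\}.
\end{multline*}
Multiply by $p_{ij}$ and sum. Since $\log(1+t)\leq t^\theta/\theta$, the first term contributes at most $C\tau^\theta=C/D$ by \eqref{eq:holder}. By \eqref{eq:split} and \eqref{eq:moments}, the last term contributes at most $CR^{-1}\log D$ in expectation. Hence
\begin{equation}\label{eq:att}
\E\sum_{i\neq j}p_{ij}\log\frac{w_{ij}}{w'_{ij}}\leq-\1\{\varepsilon\leq D^2\}P(3D)+\frac{C\log D}R.
\end{equation}
To finish, insert \eqref{eq:rep} and \eqref{eq:att} in \eqref{eq:compare}, and use $R_*^{-2}\leq1/R$.
\end{proof}

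\begin{proof}[Proof of Proposition \ref{prop:tails}]
By the Cauchy--Schwarz inequality, \eqref{eq:volume} and $\av w=1$,
\[
\av{\sqrt{w_{ij}}\,\1\{x_{ij}\leq R\}}\leq CR^{d/2}.
\]
Lemma \ref{lem:surgery} with $D=R^{1+d/2}$ therefore gives \eqref{eq:F}. In particular $F(R_0)\leq1/2$ for some constant $R_0$. Then
\[
\frac12\leq\av{w_{ij}\1\{x_{ij}\leq R_0\}}\leq\frac{AR_0^d}{\varepsilon},
\]
so $\varepsilon\leq C$.

With \eqref{eq:F} available, we apply the Cauchy--Schwarz inequality on each dyadic range of $x_{ij}$ separately. For $2\leq R\leq R_*^2$ this gives
\[
\av{\sqrt{w_{ij}}\,\1\{x_{ij}\leq R\}}\leq C+C\sum_{l\geq1:\ 2^l<R}F(2^l)^{1/2}\,2^{ld/2}\leq CR^{(d-1)/2}(\log R)^{1/2}.
\]
We can now use Lemma \ref{lem:surgery} with the smaller value $D=R^\alpha$. As soon as $D^2\geq\varepsilon$, it yields $P(3R^\alpha)\leq CR^{-1}(\log R)^{3/2}$. This proves \eqref{eq:P} for $r$ above a constant. For smaller $r$ it follows from $P\leq1$.
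\end{proof}

Proposition \ref{prop:tails} justifies the description of $u$ given in the Introduction. If $(i,j)$ is drawn from $(p_{ij})$, then $w_{ij}^{-1/2}=(1+\norm{Y_i-Y_j}^2)^{1/2}/u$ is unlikely to be large, by \eqref{eq:P} and $\varepsilon\leq C$. It is also unlikely to be small, because $\sum p_{ij}w_{ij}^\theta\leq A$.

\subsection{Lower bound for $\norm{y_i-y_j}$}

\begin{lemma}\label{lem:lower}
For $2\leq r\leq R_*^{2\alpha}$ we have $\av{\1\{y_{ij}\leq r\}}\leq Cr^\beta\log r$.
\end{lemma}

\begin{proof}
If $y_{ij}\leq r$ then $w_{ij}\geq c/r^2$, because $\varepsilon\leq C$. With $R=\max(2,r^{1/\alpha})$, the bounds \eqref{eq:volume} and \eqref{eq:F} give
\[
\av{\1\{y_{ij}\leq r\}}\leq AR^d+Cr^2F(R)\leq Cr^{d/\alpha}+Cr^{2-1/\alpha}\log r.
\]
Both exponents equal $\beta$.
\end{proof}

Since $\beta\geq4/3$, it follows that
\begin{equation}\label{eq:tooclose}
\av{\1\{y_{ij}\leq R^\alpha/\log R\}}\leq CR^d(\log R)^{-1/3}\qquad\text{for }3\leq R\leq R_*.
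\end{equation}

\subsection{Upper bound for $\norm{y_i-y_j}$}

Define
\[
\bar P(r)=\sum_{i\neq j}p_{ij}\min\Big(1,\frac{y_{ij}}r\Big)=\frac1r\int_0^rP(t)\,dt.
\]
Since $1/\alpha\leq2/3$, integrating \eqref{eq:P} gives
\begin{equation}\label{eq:Pbar}
\bar P(r)\leq Cr^{-1/\alpha}(\log r)^2\qquad\text{for }2\leq r\leq R_*^{2\alpha}.
\end{equation}
Proposition \ref{prop:poincare}, applied to the pseudometric $\Delta_{ij}=\min(1,y_{ij}/r)$, shows that for $R\geq3$ and $r>0$,
\begin{equation}\label{eq:poinc}
\av{\1\{i,j\in G,\ x_{ij}\leq R,\ y_{ij}>r\}}\leq C_1R^d\Big(R(\log R)^{C_1}\bar P(r)+R^{-1/4}\Big).
\end{equation}

\begin{lemma}\label{lem:upper}
Let $r_R=R^\alpha(\log R)^{\alpha(C_1+6)}$. For $3\leq R\leq R_*^{3/2}$,
\[
\av{\1\{i,j\in G,\ x_{ij}\leq R,\ y_{ij}>r_R\}}\leq CR^d(\log R)^{-4}.
\]
\end{lemma}

\begin{proof}
As $R_*$ is large, $r_R\leq R_*^{2\alpha}$. By \eqref{eq:Pbar}, $\bar P(r_R)\leq CR^{-1}(\log R)^{-C_1-4}$. Now use \eqref{eq:poinc}.
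\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Each assertion becomes weaker as $C_*$ increases, so we may enlarge $C_*$ as we go.

\emph{Part} (i). By \eqref{eq:manypairs}, \eqref{eq:outsideG}, \eqref{eq:tooclose} and Lemma \ref{lem:upper}, the fraction of pairs with $x_{ij}\leq R$ for which $y_{ij}\notin[R^\alpha/\log R,\,r_R]$ is at most $\eta/4+C(\log R)^{-1/3}$. This is at most $\eta$ for $R\geq C_*$.

Suppose now that $R_*=L$, and recall that $nkL^d=n^2$. At most $\eta n^2/2$ pairs have an index outside $G$. All pairs in $G$ have $x_{ij}\leq2C_1L\leq L^{3/2}$. By Lemma \ref{lem:upper} with $R=2C_1L$, and \eqref{eq:tooclose} with $R=L$, at most $n+Cn^2(\log L)^{-1/3}$ of them violate the stated bounds.

\emph{Part} (ii). Let $t_0$ be a large constant. For each dyadic $r\in[t_0,2R_*^\alpha]$, discard the indices $i$ for which more than $kr^\beta(\log r)^3$ indices $j\neq i$ have $y_{ij}\leq r$. By Lemma \ref{lem:lower} there are at most $Cn(\log r)^{-2}$ of them.

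Next discard the indices outside $G$. For each dyadic $R\in[t_0,R_*]$, use \eqref{eq:cover} to divide $\{x_i:i\in G\}$ into at most $C(L/R)^d$ cells of diameter at most $R$. Discard the indices whose cell has fewer than $2kR^d(\log R)^{-2}$ points. Discard also the $i\in G$ for which more than $kR^d(\log R)^{-2}$ indices $j\in G$ have $x_{ij}\leq R$ and $y_{ij}>r_R$. By the bound on the number of cells and by Lemma \ref{lem:upper}, these two steps remove at most $Cn(\log R)^{-2}$ indices.

Summing over the dyadic scales, we have discarded at most $\eta'n+Cn/\log t_0\leq\eta n$ indices. Every remaining $i$ satisfies the upper bound in (ii), by monotonicity in $r$. It also satisfies
\[
\#\{j:y_{ij}\leq r_R\}\geq kR^d(\log R)^{-2}\qquad\text{for all dyadic }R\in[t_0,R_*].
\]
Given $r\in[C_*,R_*^\alpha]$, take the largest dyadic $R$ with $r_R\leq r$. Then $t_0\leq R\leq R_*$ and $R\geq cr^{1/\alpha}(\log r)^{-C_1-6}$, which gives the lower bound.

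\emph{Part} (iii). The upper bound is \eqref{eq:P}. For the lower bound, let $t$ be large with $t\log t\leq R_*^\alpha$, and put $R=(t\log t)^{1/\alpha}$. Then $t\leq R^\alpha/\log R$. By \eqref{eq:manypairs}, \eqref{eq:outsideG} and \eqref{eq:tooclose},
\[
\av{\1\{i,j\in G,\ x_{ij}\leq R,\ y_{ij}>t\}}\geq c_0R^d/2.
\]
Comparing with \eqref{eq:poinc}, we find a constant $C_2$ such that
\begin{equation}\label{eq:Pbarlow}
\bar P(t)\geq t^{-1/\alpha}(\log t)^{-C_2}.
\end{equation}
For $r$ in the range of (iii) we may take $t=r(\log r)^{3(C_2+3)}$. Since $P$ is non-increasing and $1-1/\alpha\geq1/3$, the bound \eqref{eq:Pbar} gives
\[
\bar P(t)\leq\frac rt\bar P(r)+P(r)\leq Ct^{-1/\alpha}(\log r)^{-C_2-1}+P(r).
\]
For large $r$ the first term on the right is at most half of the bound in \eqref{eq:Pbarlow}. Thus $P(r)\geq\frac12t^{-1/\alpha}(\log t)^{-C_2}$, which proves (iii).

\emph{Part} (iv). The bound $u\geq1/C_*$ is the bound $\varepsilon\leq C$ of Proposition \ref{prop:tails}. Now let $s=2$. By \eqref{eq:P} there is a constant $r_0\geq2$ with $P(r_0)\leq1/2$. Applying \eqref{eq:holder} to $a_{ij}=\1\{y_{ij}\leq r_0\}$ gives $\av{\1\{y_{ij}\leq r_0\}}\geq c$.

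For $t\leq1$, tile the plane by squares $Q$ of diameter $t$, and let $n_Q$ be the number of indices with $y_i\in Q$. Each square is within distance $r_0$ of at most $Ct^{-2}$ others. Hence $cnk\leq Ct^{-2}\sum_Qn_Q^2$, and
\[
\av{\1\{y_{ij}\leq t\}}\geq\frac1{nk}\Big(\sum_Qn_Q^2-n\Big)\geq ct^2\qquad\text{for }Ck^{-1/2}\leq t\leq1.
\]
Put $t_1=\max(\sqrt\varepsilon,Ck^{-1/2})$. If $t_1<1$, then
\[
1=\av w=\int_0^\infty\frac{2t}{(\varepsilon+t^2)^2}\av{\1\{y_{ij}\leq t\}}dt\geq c\int_{t_1}^1\frac{dt}t.
\]
So $t_1\geq c$ in any case. For $k\geq C_*$ this forces $\varepsilon\geq c$, that is, $u\leq C_*$.

Finally, the last bound applies to all late terms of a minimizing sequence, so along such a sequence $Z=nk\varepsilon\geq cnk$. We have
\[
\calL(Y)=\sum_{i\neq j}p_{ij}\log p_{ij}+\sum_{i\neq j}p_{ij}\log(1+\norm{Y_i-Y_j}^2)+\log Z,
\]
and every $p_{ij}$ is positive. Hence all the distances $\norm{Y_i-Y_j}$ stay bounded. After a translation, a subsequence converges to a minimizer.\qed

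\section{Proof of Theorems \ref{thm:size} and \ref{thm:limit}}\label{sec:cor}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Fix $\eta$. Since $h\to0$, Theorem \ref{thm:main} applies with $R_*=1/h$ for large $n$. By part (i), with probability at least $1-2\eta$,
\[
\big|\log\norm{y_I-y_J}-\alpha\log(1/h)\big|\leq C_*\log\log(1/h).
\]
This is the first claim, because $\alpha\log(1/h)=\frac{d+1}{2d}\log(n/k)$. If $s=2$ and $k\to\infty$, then eventually $k\geq C_*$, and the remaining claims follow from part (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Fix $\eta$ and apply Theorem \ref{thm:main} with $R_*=\min(1/h,\delta_n^{-1/2})$, which tends to infinity. Write $B_r$ and $\bar B_r$ for the open and closed balls of radius $r$ about $0$. For $T>C_*$, let $\mathcal F_T$ be the set of locally finite measures $\nu$ on $\R^s$ such that
\[
\nu(\bar B_r)\geq r^\beta(\log r)^{-C_*}\quad\text{and}\quad\nu(B_r)\leq r^\beta(\log r)^{C_*}\qquad\text{for all }r\in[C_*,T].
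\]
By part (ii), $\prob(\nu_n\in\mathcal F_T)\geq1-2\eta$ for large $n$. As $\eta$ and $T$ are arbitrary, the variables $\nu_n(B_r)$ are tight for each $r$. This is equivalent to tightness of $\nu_n$ for the vague topology.

In that topology the mass of a compact set is upper semicontinuous, and the mass of an open set is lower semicontinuous. So $\mathcal F_T$ is closed, and every subsequential limit has $\prob(\nu^*\in\mathcal F_T)\geq1-2\eta$. Letting $T\to\infty$, we see that $\log\nu^*(B_r)/\log r\to\beta$ with probability at least $1-2\eta$. Now let $\eta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
P.~Antal and A.~Pisztora.
\newblock On the chemical distance for supercritical Bernoulli percolation.
\newblock {\em Ann. Probab.}, 24(2):1036--1048, 1996.

\bibitem{Ar}
S.~Arora.
\newblock Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems.
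\newblock {\em J. ACM}, 45(5):753--782, 1998.

\bibitem{AHK}
S.~Arora, W.~Hu, and P.~K. Kothari.
\newblock An analysis of the t-SNE algorithm for data visualization.
\newblock In {\em Proceedings of the 31st Conference on Learning Theory}, pages 1455--1462, 2018.

\bibitem{AF}
A.~Auffinger and D.~Fletcher.
\newblock Equilibrium distributions for t-distributed stochastic neighbour embedding.
\newblock arXiv:2304.03727, 2023.

\bibitem{BSV}
N.~Bergam, S.~Snoeck, and N.~Verma.
\newblock t-SNE exaggerates clusters, provably.
\newblock In {\em International Conference on Learning Representations}, 2026.

\bibitem{CM}
T.~Cai and R.~Ma.
\newblock Theoretical foundations of t-SNE for visualizing high-dimensional clustered data.
\newblock {\em J. Mach. Learn. Res.}, 23, 2022.

\bibitem{CHMP}
J.~Calder, Z.~Huang, R.~Murray, and A.~Pickarski.
\newblock On the continuum limit of t-SNE for data visualization.
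\newblock arXiv:2604.12041, 2026.

\bibitem{DS}
P.~Diaconis and D.~Stroock.
\newblock Geometric bounds for eigenvalues of Markov chains.
\newblock {\em Ann. Appl. Probab.}, 1(1):36--61, 1991.

\bibitem{GA}
Y.~Gu and A.~Auffinger.
\newblock Equilibrium distribution for t-distributed stochastic neighbor embedding with generalized kernels.
\newblock arXiv:2505.24311, 2025.

\bibitem{HM}
N.~Haridas and R.~Murray.
\newblock On the abundance of critical points of the t-SNE energy.
\newblock arXiv:2609.04379, 2026.

\bibitem{HR}
G.~E. Hinton and S.~Roweis.
\newblock Stochastic neighbor embedding.
\newblock {\em Advances in Neural Information Processing Systems}, 15, 2002.

\bibitem{JW}
S.~Jeong and H.-T. Wu.
\newblock Convergence analysis of t-SNE as a gradient flow for point cloud on a manifold.
\newblock arXiv:2401.17675, 2024.

\bibitem{Ke}
H.~Kesten.
\newblock Aspects of first passage percolation.
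\newblock In {\em \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, pages 125--264. Springer, 1986.

\bibitem{KB}
D.~Kobak and P.~Berens.
\newblock The art of using t-SNE for single-cell transcriptomics.
\newblock {\em Nature Communications}, 10, 2019.

\bibitem{Lee}
J.~M. Lee.
\newblock {\em Introduction to Riemannian Manifolds}.
\newblock Springer, second edition, 2018.

\bibitem{LM}
R.~Li and E.~Mossel.
\newblock Some theoretical limitations of t-SNE.
\newblock arXiv:2604.13295, 2026.

\bibitem{LS}
G.~C. Linderman and S.~Steinerberger.
\newblock Clustering with t-SNE, provably.
\newblock {\em SIAM J. Math. Data Sci.}, 1(2):313--332, 2019.

\bibitem{MP}
R.~Murray and A.~Pickarski.
\newblock Large data limits and scaling laws for tSNE.
\newblock arXiv:2410.13063, 2024.

\bibitem{SZ}
S.~Steinerberger and Y.~Zhang.
\newblock t-SNE, forceful colorings and mean field limits.
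\newblock arXiv:2102.13009, 2021.

\bibitem{Ti}
\'A.~Tim\'ar.
\newblock Boundary-connectivity via graph theory.
\newblock {\em Proc. Amer. Math. Soc.}, 141:475--480, 2013.

\bibitem{vdMH}
L.~van~der Maaten and G.~Hinton.
\newblock Visualizing data using t-SNE.
\newblock {\em J. Mach. Learn. Res.}, 9:2579--2605, 2008.

\bibitem{We}
B.~Weinkove.
\newblock Stochastic neighborhood embedding and the gradient flow of relative entropy.
\newblock arXiv:2409.16963, 2024.

\bibitem{YPK}
Z.~Yang, J.~Peltonen, and S.~Kaski.
\newblock Optimization equivalence of divergences improves neighbor embedding.
\newblock In {\em Proceedings of the 31st International Conference on Machine Learning}, 2014.

\end{thebibliography}

\appendix

\section{The folding map}

We begin in one dimension. Let $T$ be uniform on $[1,2]$ and, given $T$, let $\Theta$ be uniform on $[0,2T]$. The function
\[
\phi(t)=\operatorname{dist}(t+\Theta,\,2T\Z)
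\]
is $1$-Lipschitz and takes values in $[0,2]$.

\begin{lemma}\label{lem:fold1}
If $|t-t'|=a$, the law of $|\phi(t)-\phi(t')|$ is bounded above, as a measure, by $\delta_a+7\,\mathrm{Leb}|_{[0,2]}$.
\end{lemma}

\begin{proof}
Condition on $T$ and put $a'=\operatorname{dist}(a,2T\Z)\in[0,T]$. By periodicity and the uniformity of $\Theta$, the law in question is the same as for two points at distance $a'$. The interval between two such points contains a corner of $\phi$ with probability $a'/T$. In that case the corner is uniformly placed, so the distance between the images is uniform on $[0,a']$. Otherwise that distance is $a'$. The conditional law is therefore at most $\delta_{a'}+\mathrm{Leb}|_{[0,2]}$.

If $a\leq T$ then $a'=a$. If $a>T$ then $a'=|a-2lT|$ for a positive integer $l\in[a/6,a]$. For each such $l$, the variable $|a-2lT|$ has density at most $1/l\leq6/a$, and there are at most $a$ values of $l$. So the law of $a'$ is at most $\delta_a+6\,\mathrm{Leb}|_{[0,2]}$.
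\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fold}]
The statement is unchanged when $D$, $y$, $\tilde y$ and $\sqrt\varepsilon$ are multiplied by a common factor, so we may assume $D=2\sqrt s$. Let $O$ be a uniformly distributed rotation of $\R^s$, and let $\phi_1,\dots,\phi_s$ be independent copies of $\phi$, independent of $O$. Define
\[
\Phi(y)=\big(\phi_1((Oy)_1),\dots,\phi_s((Oy)_s)\big).
\]
This map is $1$-Lipschitz and takes values in $[0,2]^s$. Let $z=O(y-\tilde y)$. By Lemma \ref{lem:fold1},
\[
\E\frac1{\varepsilon+\norm{\Phi(y)-\Phi(\tilde y)}^2}\leq\E\int\frac1{\varepsilon+\norm v^2}\prod_{l=1}^s\big(\delta_{|z_l|}+7\,\mathrm{Leb}|_{[0,2]}\big)(dv_l).
\]
Expand the product. The term with no Lebesgue factor equals $w$. A term with at least two Lebesgue factors is at most
\[
C\int_{[0,2]^2}\frac{dv_1\,dv_2}{\varepsilon+v_1^2+v_2^2}\leq C\log(2+1/\varepsilon).
\]
Since $s\geq2$ and the coordinates of $z$ have the same law, a term with exactly one Lebesgue factor is at most $7H$, where
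\[
H=\E\int_0^2\frac{dv}{\varepsilon+v^2+z_1^2}.
\]
If $\norm z^2\leq\varepsilon$, then $H\leq C/\sqrt\varepsilon\leq C\sqrt w$. Suppose instead that $\norm z^2>\varepsilon$, so that $1/\norm z\leq\sqrt{2w}$. On the event $|z_1|>\norm z/2$ the integral is at most $\pi/\norm z$. On the interval $[-\norm z/2,\norm z/2]$ the variable $z_1$ has density at most $C/\norm z$, because $z$ is uniform on a sphere. Hence
\[
H\leq\frac\pi{\norm z}+\frac C{\norm z}\int_0^2\frac{dv}{\sqrt{\varepsilon+v^2}}\leq C\sqrt w\,\log(2+1/\varepsilon).
\]
Adding the terms proves the lemma.
\end{proof}

\end{document}
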